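\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\cg}{C^*(G)}
\newcommand{\hs}{\widehat S}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Quantum group coactions]{Quantum group coactions on Cuntz-Pimsner algebras}
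\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every injective reduced coaction of a locally compact quantum group on a correspondence, or on a product system, descends to the reduced Cuntz-Pimsner algebra, and that this algebra commutes with the reduced crossed product. No invariance or covariance hypothesis is needed. For full coactions of a locally compact group $G$ on a correspondence we give necessary and sufficient conditions for the same two conclusions. These hold for every normal coaction, and they hold for every coaction exactly when $G$ is amenable.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A correspondence $X$ over a $C^*$-algebra $A$ determines a $C^*$-algebra $\OO_X$. The construction is due to Pimsner \cite{Pim}, and Katsura \cite{Kat04} adapted it to noninjective left actions by imposing the covariance relation on a suitable ideal $J_X$ of $A$. Sehnem \cite{Seh19,Seh22} extended it to product systems over arbitrary submonoids of groups. One expects a symmetry of $X$ to induce a symmetry of $\OO_X$, and the crossed products to match:
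\begin{equation}\label{HN}
\OO_X\rtimes G\cong\OO_{X\rtimes G}.
\end{equation}

For group actions this is now understood. Hao and Ng \cite{HN} proved \eqref{HN} for amenable groups. For reduced crossed products by arbitrary locally compact groups it was proved by Dor-On and Thompson \cite{DT25} and by Mukohara and Suzuki \cite{MSu}, and Paraskevas \cite{Par} extended it to product systems. For full crossed products it fails \cite{DT26}.

For coactions even the first step is a problem, since there are no automorphisms to carry $J_X$ to itself. Kaliszewski, Quigg, and Robertson \cite{KQR} start from a coaction $(\sigma,\delta)$ of $G$ on $(X,A)$ and make two assumptions:
\begin{itemize}
\item[(H1)] $\delta(J_X)$ multiplies $A\otimes\cg$ into $J_X\otimes\cg$;
\item[(H2)] the canonical map of $X$ into $M(X\rtimes_\sigma G)$ is Cuntz-Pimsner covariant.
\end{itemize}
They use (H1) to construct a coaction on $\OO_X$, and their main theorem \cite[Theorem~4.4]{KQR} asserts \eqref{HN} under (H1) and (H2). Kim \cite{Kim} showed that (H2) is redundant there, and extended the theory to Hopf $C^*$-algebras. His isomorphism theorem assumes a weak form of (H1), together with the covariance of the canonical representation of the crossed-product correspondence. Mariappan and Sharma \cite{MSh} recently treated group coactions on Fowler's algebra of a product system with injective left actions, again under an invariance condition. For normal coactions of discrete groups, the existence of the induced coaction also follows from work of Brix, Bruce, and Dor-On \cite{BBD}.

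In this paper we remove the invariance and covariance hypotheses. Let $S$ be the reduced $C^*$-algebra of any locally compact quantum group, and let $X$ be any product system over a submonoid of a discrete group. Write $\OO^r_X$ for the reduced form of Sehnem's algebra, which for a single correspondence is $\OO_X$. In Section~\ref{coactions} we show that every injective coaction $\sigma$ of $S$ on $X$ induces an injective coaction $\zeta$ on $\OO^r_X$. In Section~\ref{crossed products} we prove our main result, Theorem~\ref{crossed}:
\[
\OO^r_X\rtimes_\zeta\hs\cong\OO^r_{X\rtimes_\sigma\hs}.
\]
The quantum group need not be regular, exact, or amenable, and the left actions may be noninjective or degenerate. The case $S=C_0(G)$ is the theorem of Paraskevas.

Like \cite{Par}, which was inspired by \cite{MSu}, we compare the submodules of Fock space that define Sehnem's relations for $X$ and for its crossed product. For a coaction these submodules are only known to be invariant under slice maps. The additional idea is to pass to a Fock representation in which the coaction is unitarily implemented. There the submodules are replaced by projections, and for projections weak invariance already forces invariance. The tools for this are set up in Section~\ref{prelim}.

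In Section~\ref{apps} we return to the full coactions of \cite{KQR}. Theorem~\ref{criterion} says exactly when the coaction on $\OO_X$ exists and exactly when \eqref{HN} holds canonically. Both are automatic if $\delta$ is normal or the left action is injective. Neither is automatic in general. In fact, for every nonamenable $G$ we construct a coaction that satisfies (H1) and (H2) and violates \eqref{HN}. Thus \cite[Theorem~4.4]{KQR} is not correct as stated: its proof uses normality of $\delta$, and by Corollary~\ref{sufficient} normality alone suffices.

\section{Preliminaries}\label{prelim}

Unadorned tensor products of $C^*$-algebras are minimal, and $[Z]$ is the closed linear span of $Z$. If $B$ and $C$ are $C^*$-algebras and $Z$ is a closed subspace of $B$, put
\[
M_C(Z\otimes C)=\{y\in M(B\otimes C):y(1\otimes C)\cup(1\otimes C)y\subset Z\otimes C\}.
\]
The \emph{slices} $y_\omega=(\id\otimes\omega)(y)$, for $\omega\in C^*$, of such an element lie in $Z$ and determine $y$. Every homomorphism $\rho:B\to B'$, degenerate or not, gives a homomorphism
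\[
\bar{\rho\otimes\id}:M_C(B\otimes C)\to M_C(B'\otimes C)
\]
that commutes with slicing and is injective if $\rho$ is; see \cite[Appendix~A]{EKQR}. Throughout, $H$ is a Hilbert space and $\KK=\KK(H)$. Operators on a Hilbert space $K\otimes H$ are sliced by $\omega\in B(H)_*=\KK^*$.

Fix a submonoid $P$ of a discrete group $\Gamma$. As in \cite{KP}, a \emph{product system} is a family $X=(X_p)_{p\in P}$ of closed subspaces of a $C^*$-algebra such that $A=X_e$ is a $C^*$-subalgebra and
\[
X_pX_r\subset X_{pr},\qquad X_p^*X_{pr}\subset X_r.
\]
A \emph{representation} of $X$ is a family of linear maps preserving these two products and restricting to a homomorphism on $A$. Product systems in the sense of \cite{Fow} are of this form, as are the tensor powers of any correspondence.

The Fock module is the Hilbert $A$-module $\FF=\bigoplus_{r\in P}X_r$. Each $\xi\in X_p$ acts on $\FF$ by left multiplication. Its adjoint acts on $X_r$ as left multiplication by $\xi^*$ if $p\inv r\in P$, and as $0$ otherwise. These operators generate the Toeplitz algebra $\TT_X\subset\LL(\FF)$, and we identify $X_p$ with its copy in $\TT_X$. For $b\in\TT_X$ and $\xi\in X_r$ we write $b(\xi)$ for the action on $\FF$ and $b\xi$ for the product in $\TT_X$.

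Give $X_p$ degree $p$ and $X_p^*$ degree $p\inv$. A \emph{word} is a product $w$ of elements of these spaces. If $g_i$ denotes the degree of the product of its last $i$ letters, then for $\xi\in X_r$ we have
\begin{equation}\label{word}
w(\xi)=\begin{cases}w\xi&\text{if $g_ir\in P$ for all $i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Hence compression to the diagonal blocks of $\FF$ is a faithful conditional expectation $E_X$ of $\TT_X$ onto the closed span $\TT^e_X$ of the words of degree~$e$.

For $r\in P$ and finite $F\subset\Gamma$, define
\begin{align*}
\Omega(r,F)&=\{s\in P:\text{$r\notin gP$ and $rs\in gP$ for some $g\in F$}\},\\
X_{r,F}&=\{\xi\in X_r:\text{$\xi X_s=0$ for all $s\in\Omega(r,F)$}\},
\end{align*}
and let $\FF_F=\bigoplus_rX_{r,F}$. These are Sehnem's submodules \cite{Seh19}, in the form given in \cite[Lemma~2.3]{CF}. They decrease as $F$ increases, and $X_{r,\emptyset}=X_r$. Since $\Omega(gr,gF)=\Omega(r,F)$ whenever $gr\in P$, it follows from \eqref{word} that a word of degree $g$ maps $\FF_F$ into $\FF_{gF}$. Thus $\|b\|_F=\|b|_{\FF_F}\|$ is a decreasing net of $C^*$-seminorms on $\TT^e_X$. Put
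\begin{align*}
N_X&=\{b\in\TT_X^e:\textstyle\inf_F\|b\|_F=0\},\\
\II_X&=\{b\in\TT_X:E_X(b^*b)\in N_X\}.
\end{align*}
The next lemma and its proof are essentially Sehnem's. We include the argument because we allow degenerate product systems.

\begin{lem}\label{sehnem}
$\II_X$ is an ideal of $\TT_X$, and $\II_X\cap A=0$. If $\rho$ is a homomorphism of $\TT_X$ that is injective on $A$, then $\ker\rho\cap\TT^e_X\subset N_X$.
\end{lem}

\begin{proof}
Since $N_X$ is an ideal of $\TT^e_X$, the set $\II_X$ is a closed left ideal, and $\II_X\cap\TT_X^e=N_X$. For a word $w$ of degree $g$ we have
\[
\|E_X(w^*b^*bw)\|_F=\|w^*E_X(b^*b)w\|_F\le\|w\|^2\|E_X(b^*b)\|_{gF},
\]
so $\II_X$ is also a right ideal.

Fix $F$ and $0\ne a\in A$. Among the $r$ with $aX_r\ne0$, choose one for which $\{g\in F:r\in gP\}$ is maximal. Then $aX_{rs}=0$ for $s\in\Omega(r,F)$, so $aX_r\subset X_{r,F}$, and $a^*$ does not vanish on this set. Thus $A$ acts faithfully, hence isometrically, on every $\FF_F$. This gives $N_X\cap A=0$.

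Now let $w$ be a word of degree $e$, let $F$ contain the inverses of the elements $g_i$ in \eqref{word}, and let $\xi\in X_{r,F}$. We claim that $w(\xi)=w\xi$. By \eqref{word} it suffices to show that $w\xi=0$ if $g_ir\notin P$ for some $i$. For $\eta\in X_s$ we have $(w\xi)(\eta)=w(\xi\eta)$. This vanishes by \eqref{word} if $g_irs\notin P$. Otherwise $s\in\Omega(r,F)$, so $\xi\eta=0$. This proves the claim.

Since $\rho$ is isometric on each $X_r$, for any linear combination $b$ of words of degree $e$ and all large $F$ we get
\[
\|b(\xi)\|=\|\rho(b)\rho(\xi)\|\le\|\rho(b)\|\|\xi\|\qquad(r\in P,\ \xi\in X_{r,F}).
\]
Hence $\inf_F\|b\|_F\le\|\rho(b)\|$, and this extends to $\TT^e_X$ by continuity.
\end{proof}

We write $q_X:\TT_X\to\OO^r_X:=\TT_X/\II_X$ for the quotient map. By construction $E_X$ descends to a faithful conditional expectation $\dot E_X$ on $\OO_X^r$. This is the reduced covariance algebra, denoted by $A\times_{X,\lambda}P$ in \cite{Par}. For the tensor powers of a correspondence, Lemma~\ref{sehnem} shows that $\II_X$ is the largest gauge-invariant ideal meeting $A$ trivially, so $\OO^r_X$ is Katsura's $\OO_X$ by \cite[Proposition~7.14]{Kat07}.

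A faithful nondegenerate representation of $A$ on $K_e$ induces a faithful nondegenerate representation of $\TT_X$ on
\[
K=\FF\otimes_AK_e=\bigoplus_rK_r,\qquad K_r=[X_rK_e].
\]
We call this a \emph{Fock representation}. In it, $E_X$ is again compression to the diagonal blocks. If $Q^X_F$ is the projection onto $\bigoplus_r[X_{r,F}K_e]\cong\FF_F\otimes_AK_e$, then
\begin{equation}\label{norm}
\|b\|_F=\|bQ^X_F\|\qquad(b\in\TT^e_X).
\end{equation}

\begin{lem}\label{fock}
Let $\psi$ be a representation of $X$ on a Hilbert space $K=\bigoplus_{r\in P}K_r$. Suppose that $[\psi(X_r)K_e]=K_r$ for all $r$, and that $A$ acts faithfully on $K_e$. Then $\psi$ extends to a Fock representation of $\TT_X$.
\end{lem}

\begin{proof}
The map $\xi\otimes v\mapsto\psi(\xi)v$, for $\xi\in X_r$ and $v\in K_e$, preserves inner products. It therefore defines a unitary $\FF\otimes_AK_e\to K$, which intertwines left multiplication by $\eta\in X_p$ with $\psi(\eta)$.
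\end{proof}

Both of our general theorems will be deduced from the following lemma, in which no coaction appears.

\begin{lem}\label{tensor}
Let $\TT_X\subset B(K)$ be a Fock representation, and let $Y$ be a product system over $P$ in $B(K\otimes H)$. Suppose that for all $r$ and $F$,
\begin{enumerate}
\item $Y_r\subset M_\KK(X_r\otimes\KK)$, and
\item $[Y_{r,F}(K_e\otimes H)]\supset[X_{r,F}K_e]\otimes H$.
\end{enumerate}
Then $\TT_Y$ is canonically isomorphic to the $C^*$-subalgebra of $B(K\otimes H)$ generated by $Y$, and $q_Y(y)\mapsto\bar{q_X\otimes\id}(y)$ is a well-defined injective homomorphism $\OO^r_Y\to M(\OO^r_X\otimes\KK)$.
\end{lem}

\begin{proof}
By (i), $Y_r$ maps $K_e\otimes H$ into $K_r\otimes H$. Moreover $Y_e$ acts faithfully on $K_e\otimes H$, because $A\otimes\KK$ does. By (ii) with $F=\emptyset$ we have $[Y_r(K_e\otimes H)]=K_r\otimes H$. So Lemma~\ref{fock} identifies $\TT_Y$ with the algebra generated by $Y$, in a Fock representation with summands $K_r\otimes H$. We have $\TT_Y\subset M_\KK(\TT_X\otimes\KK)$ by (i), and $Q^Y_F\ge Q^X_F\otimes1$ by (ii).

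Let $\rho$ be the restriction of $\bar{q_X\otimes\id}$ to $\TT_Y$. We must show that $\ker\rho=\II_Y$. Let $y\in N_Y$. Each slice $y_\omega$ is a block-diagonal element of $\TT_X$, so it lies in $\TT^e_X$. By \eqref{norm},
\[
\|y_\omega\|_F=\|y_\omega Q^X_F\|\le\|\omega\|\|y(Q_F^X\otimes1)\|\le\|\omega\|\|yQ^Y_F\|=\|\omega\|\|y\|_F.
\]
Thus $y_\omega\in N_X$ for all $\omega$, and so $\rho(y)=0$. On the other hand, $\rho$ is injective on $Y_e$ because $q_X$ is injective on $A$. Lemma~\ref{sehnem} now gives
\[
\ker\rho\cap\TT^e_Y=N_Y.
\]

Finally, let $y\in\TT_Y$ and $k\in\KK$, and put $x=\rho(y)(1\otimes k)\in\OO^r_X\otimes\KK$. Since $E_Y$ and $E_X\otimes\id$ are compressions to the same blocks,
\[
(\dot E_X\otimes\id)(x^*x)=(1\otimes k^*)\rho\bigl(E_Y(y^*y)\bigr)(1\otimes k).
\]
The map $\dot E_X\otimes\id$ is faithful, so $\rho(y)=0$ if and only if $\rho(E_Y(y^*y))=0$. By the preceding paragraph this means that $y\in\II_Y$.
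\end{proof}

From now on $V$ is a multiplicative unitary on $H\otimes H$ \cite{BS} such that
\[
S=[(\omega\otimes\id)(V):\omega\in B(H)_*]\quad\text{and}\quad\hs=[V_\omega:\omega\in B(H)_*]
\]
are nondegenerate $C^*$-subalgebras of $B(H)$, and $\Delta(s)=V(s\otimes1)V^*$ defines a nondegenerate homomorphism $S\to M(S\otimes S)$. This holds for manageable unitaries \cite{Wor}, and hence covers the reduced $C^*$-algebra of every locally compact quantum group \cite{KV}.

A \emph{coaction} of $S$ on a $C^*$-algebra $B$ is an \emph{injective} homomorphism $\tau:B\to M(B\otimes S)$ such that
\[
[\tau(B)(1\otimes S)]=B\otimes S\quad\text{and}\quad\bar{\tau\otimes\id}\circ\tau=\bar{\id\otimes\Delta}\circ\tau.
\]
Its reduced crossed product is $B\rtimes_\tau\hs=[\tau(B)(1\otimes\hs)]\subset M(B\otimes\KK)$.

\begin{defn}\label{def}
A \emph{coaction} of $S$ on a product system $X$ is a representation $\sigma$ of $X$ in $M(\TT_X\otimes S)$ such that
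\begin{enumerate}
\item $\delta=\sigma|_A$ is injective;
\item $[\sigma(X_p)(1\otimes S)]=[(1\otimes S)\sigma(X_p)]=X_p\otimes S$ for all $p$;
\item $\sigma(\sigma(\xi)_\omega)=(\id\otimes\id\otimes\omega)\bigl(\bar{\id\otimes\Delta}(\sigma(\xi))\bigr)$ for $\xi\in X_p$, $\omega\in S^*$.
\end{enumerate}
\end{defn}

Condition (iii) is the coaction identity, written with slices. By (ii), $\sigma$ maps $X_p$ into the relative multipliers $M_S(X_p\otimes S)$ of the external tensor product, so $\TT_X$ serves only as a place in which to multiply. A coaction $(\sigma,\delta)$ on a correspondence in the usual sense \cite{Kim}, with $\delta$ injective, gives a coaction on its tensor powers by $\xi_1\cdots\xi_n\mapsto\sigma(\xi_1)\cdots\sigma(\xi_n)$. An action $\alpha$ of a group $G$ on $\TT_X$ that preserves each $X_p$, as in \cite{Par}, gives a coaction of $C_0(G)$ by $\sigma(\xi)(t)=\alpha_t(\xi)$.

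Our last tool is a form of the known fact that a subinvariant projection for a quantum group action is invariant; compare \cite[Lemma~4.2]{BCV}.

\begin{lem}\label{projection}
Let $U$ be a unitary on $K\otimes H$ whose slices have self-adjoint closed span. Let $Z$ be a subspace of $B(K)$ containing all slices of $U(z\otimes1)U^*$ for all $z\in Z$. Then the projection $Q$ onto $[ZK]$ commutes with every slice of $U$, and $Q\otimes1$ commutes with $U$.
\end{lem}

\begin{proof}
For $z\in Z$, all slices of $((1-Q)\otimes1)U(z\otimes1)U^*$ vanish. Hence $((1-Q)\otimes1)U(z\otimes1)=0$, and therefore $((1-Q)\otimes1)U(Q\otimes1)=0$. Thus $QK$ is invariant under the slices of $U$. By self-adjointness it reduces them, and both assertions follow.
\end{proof}

\section{Coactions on covariance algebras}\label{coactions}

In this section and the next, $\sigma$ is a coaction of $S$ on a product system~$X$.

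\begin{lem}\label{toeplitz}
$\sigma$ extends to a coaction $\tau$ of $S$ on $\TT_X$. Moreover, there are a Fock representation $\TT_X\subset B(K)$ and a unitary $U$ on $K\otimes H$ such that
\[
\tau(b)=U(b\otimes1)U^*\quad(b\in\TT_X),\qquad U(K_e\otimes H)=K_e\otimes H,
\]
and the slices of $U$ have self-adjoint closed span.
\end{lem}

\begin{proof}
Start with any Fock representation of $\TT_X$, on $L=\bigoplus_rL_r$. Then $\sigma$ represents $X$ on $K=L\otimes H$. Put $K_r=L_r\otimes H$. The algebra $A$ acts faithfully on $K_e$, since $\delta$ is injective with values in $M_S(A\otimes S)$. Also
\[
[\sigma(X_r)K_e]=[\sigma(X_r)(1\otimes S)K_e]=[(X_r\otimes S)K_e]=K_r.
\]
By Lemma~\ref{fock}, $\sigma$ extends to a Fock representation $\tau$ of $\TT_X$ on $K$. In particular $\tau$ is injective, and its range lies in $M(\TT_X\otimes S)$ because the generators do.

If $W$ is one of the spaces $X_p$ or $X_p^*$, then $[\tau(W)(1\otimes S)]=W\otimes S$ by Definition~\ref{def}(ii). By induction the same holds for the closed span of any product of these spaces, and hence for $\TT_X$. The coaction identity holds on generators by Definition~\ref{def}(iii). Thus $\tau$ is a coaction, and on $L\otimes H\otimes H$ we have
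\[
\bar{\tau\otimes\id}(\tau(b))=V_{23}(\tau(b)\otimes1)V_{23}^*.
\]
So once we use $\tau$ to represent $\TT_X$ on $K$, the coaction is implemented by $U=V_{23}$. This unitary preserves $L_e\otimes H\otimes H$, and its slices have closed span $1\otimes\hs$.
\end{proof}

We keep this representation fixed until the end of Section~\ref{crossed products}.

\begin{lem}\label{range}
For all $r$ and $F$ we have
\[
[\sigma(X_{r,F})(K_e\otimes H)]=[X_{r,F}K_e]\otimes H.
\]
\end{lem}

\begin{proof}
If $\xi\in X_{r,F}$ and $s\in\Omega(r,F)$, then
\[
\sigma(\xi)(X_s\otimes S)\subset[\sigma(\xi X_s)(1\otimes S)]=0.
\]
So $\sigma(\xi)(X_s\otimes1)=0$, and every slice of $\sigma(\xi)$ lies in $X_{r,F}$. Let $1_e$ be the projection onto $K_e$. Since $1_e\otimes1$ commutes with $U$, Lemma~\ref{projection} applies to $Z=X_{r,F}1_e$. Therefore
\begin{align*}
[\sigma(X_{r,F})(K_e\otimes H)]&=[U(X_{r,F}\otimes1)U^*(K_e\otimes H)]\\
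&=U\bigl([X_{r,F}K_e]\otimes H\bigr)\\
&=[X_{r,F}K_e]\otimes H.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{coaction}
For every coaction $\sigma$ of $S$ on a product system $X$, there is a unique coaction $\zeta$ of $S$ on $\OO^r_X$ such that
\[
\zeta(q_X(\xi))=\bar{q_X\otimes\id}(\sigma(\xi))\qquad(p\in P,\ \xi\in X_p).
\]
\end{thm}

\begin{proof}
The spaces $Y_p=\sigma(X_p)$ form a product system isomorphic to $X$, and $Y_{r,F}=\sigma(X_{r,F})$. Condition (i) of Lemma~\ref{tensor} holds because $[S\KK]=\KK$, and condition (ii) is Lemma~\ref{range}. So there is an injective homomorphism $\zeta$ on $\OO^r_X\cong\OO^r_Y$ with $\zeta\circ q_X=\bar{q_X\otimes\id}\circ\tau$. This formula shows that $\zeta$ takes values in $M(\OO^r_X\otimes S)$ and inherits the remaining axioms from $\tau$. It is unique because it is prescribed on generators.
\end{proof}

\section{Crossed products}\label{crossed products}

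Define
\[
X_p\rtimes_\sigma\hs=[\sigma(X_p)(1\otimes\hs)]\subset M_\KK(X_p\otimes\KK).
\]
For $p=e$ this is $A\rtimes_\delta\hs$. The following is the usual calculation of Baaj and Skandalis \cite{BS}.

\begin{lem}\label{commute}
We have $[\sigma(X_p)(1\otimes\hs)]=[(1\otimes\hs)\sigma(X_p)]$ for all $p$, and $X\rtimes_\sigma\hs=(X_p\rtimes_\sigma\hs)_{p\in P}$ is a product system.
\end{lem}

\begin{proof}
The functionals $\omega s=\omega(s\,\cdot\,)$, for $\omega\in B(H)_*$ and $s\in S$, span a dense subspace of $B(H)_*$. For $\xi\in X_p$ the coaction identity gives
\[
(1\otimes V_{\omega s})\sigma(\xi)
=(\id\otimes\id\otimes\omega)\Bigl((\tau\otimes\id)\bigl((1\otimes s)\sigma(\xi)\bigr)V_{23}\Bigr).
\]
Since $[(1\otimes S)\sigma(X_p)]=X_p\otimes S$, these operators have the same closed span as the operators
\[
(\id\otimes\id\otimes\omega)\bigl((\sigma(\xi)\otimes s)V_{23}\bigr)=\sigma(\xi)(1\otimes V_{\omega s}).
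\]
This proves the first assertion. The second follows from it, because $\sigma$ is a representation and $\hs$ is a $C^*$-algebra.
\end{proof}

\begin{thm}\label{crossed}
Let $\sigma$ be a coaction of $S$ on a product system $X$, let $\zeta$ be the coaction of Theorem~\ref{coaction}, and put $Y=X\rtimes_\sigma\hs$. There is an isomorphism
\[
\OO^r_{X\rtimes_\sigma\hs}\cong\OO^r_X\rtimes_\zeta\hs
\]
taking $q_Y(\sigma(\xi)(1\otimes x))$ to $\zeta(q_X(\xi))(1\otimes x)$ for $\xi\in X_p$ and $x\in\hs$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{tensor} to $Y$, which satisfies condition (i) by construction. If $\xi\in X_{r,F}$ and $s\in\Omega(r,F)$, then
\[
\sigma(\xi)Y_s\subset[\sigma(\xi X_s)(1\otimes\hs)]=0.
\]
Together with Lemma~\ref{commute}, this shows that $(1\otimes\hs)\sigma(X_{r,F})\subset Y_{r,F}$. By Lemma~\ref{range} and the nondegeneracy of $\hs$,
\[
[Y_{r,F}(K_e\otimes H)]\supset\bigl[(1\otimes\hs)([X_{r,F}K_e]\otimes H)\bigr]=[X_{r,F}K_e]\otimes H.
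\]
This is condition (ii). Thus the stated formula defines an injective homomorphism on $\OO^r_Y$, with range $\bar{q_X\otimes\id}(\TT_Y)$.

By Lemma~\ref{commute} and its adjoint, the closed span of a product of the spaces $Y_p$ and $Y_p^*$ is $[\tau(W)(1\otimes\hs)]$, where $W$ is the corresponding product of the spaces $X_p$ and $X_p^*$. Hence
\begin{equation}\label{toeplitz crossed}
\TT_Y=[\tau(\TT_X)(1\otimes\hs)]=\TT_X\rtimes_\tau\hs,
\end{equation}
and the range is $[\zeta(\OO^r_X)(1\otimes\hs)]$, as required.
\end{proof}

\begin{cor}\label{single}
Let $(\sigma,\delta)$ be a coaction of $S$ on a correspondence $(X,A)$, with $\delta$ injective. Then $(\sigma,\delta)$ induces a coaction $\zeta$ on $\OO_X$, and $\OO_X\rtimes_\zeta\hs\cong\OO_{X\rtimes_\sigma\hs}$.
\end{cor}

\begin{proof}
Apply Theorems~\ref{coaction} and \ref{crossed} to the tensor powers of $X$. By Lemma~\ref{commute} we have $Y_n=[Y_1^n]$ for $n\ge1$, so $Y$ consists of the tensor powers of $X\rtimes_\sigma\hs$.
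\end{proof}

\begin{rem}
Suppose that $[X_pX_r]=X_{pr}$ for all $p,r$. Then $\OO^r_X$ is the $C^*$-envelope of the closed algebra $\TT_X^+$ generated by the $X_p$ \cite{Seh22}, and similarly for $Y$. In view of \eqref{toeplitz crossed}, Theorem~\ref{crossed} says that
\[
C^*_{\mathrm{env}}(\TT^+_X\rtimes\hs)\cong C^*_{\mathrm{env}}(\TT_X^+)\rtimes\hs.
\]
Our argument does not settle the corresponding question for arbitrary operator algebras, which is recorded as open in \cite{Par} even for group actions.
\end{rem}

\section{Application to full coactions}\label{apps}

We now adopt the setting of \cite{KQR}. Thus $G$ is a locally compact group, $(X,A)$ is a nondegenerate correspondence with left action $\varphi$, and
\[
(\sigma,\delta):(X,A)\to\bigl(M(X\otimes\cg),M(A\otimes\cg)\bigr)
\]
is a coaction, the axioms being those above with the full algebra $\cg$ in place of $S$. We take $H=L^2(G)$, and write
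\[
j_A=\bar{\id\otimes\lambda}\circ\delta,\qquad j_X=\bar{\id\otimes\lambda}\circ\sigma,\qquad j_G=1\otimes M,
\]
where $\lambda$ is the regular representation and $M$ is the representation of $C_0(G)$ by multiplication. Then $X\rtimes_\sigma G=[j_X(X)j_G(C_0(G))]$, and similarly for $A$. The coaction $\delta$ is \emph{normal} if $j_A$ is injective, which is automatic for amenable $G$. The formula $f\cdot a=\delta(a)_f$ makes $A$ a Banach module over $B(G)=\cg^*$, and hence over the Fourier algebra $A(G)$. We write $1_G$ for the trivial character of $\cg$.

We need the following facts from \cite[Lemma~3.10]{EKQR} and \cite[Section~2]{KQR}. The map $\sigma^{(1)}(\theta_{\xi,\eta})=\sigma(\xi)\sigma(\eta)^*$ is a coaction on $\KK(X)$, and $\bar{\varphi\otimes\id}\circ\delta=\bar{\sigma^{(1)}}\circ\varphi$. Consequently $I=\ker\varphi$ and $\varphi\inv(\KK(X))$ are $B(G)$-submodules of $A$. Furthermore
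\[
\KK(X\rtimes_\sigma G)=\KK(X)\rtimes_{\sigma^{(1)}}G\subset M_\KK(\KK(X)\otimes\KK),
\]
and the left action $\varphi\rtimes G$ of $A\rtimes_\delta G$ is the restriction of $\bar{\varphi\otimes\id}$.

We compare Katsura's ideal with a possibly larger one:
\begin{align*}
J_X&=\{a\in\varphi\inv(\KK(X)):aI=0\},\\
J'_X&=\{a\in\varphi\inv(\KK(X)):j_A(aI)=0\}.
\end{align*}

\begin{prop}\label{slices}
$J_X'$ is a $B(G)$-submodule of $A$, and
\[
[y_\omega:y\in J_{X\rtimes_\sigma G},\ \omega\in B(H)_*]=[A(G)\cdot J'_X].
\]
\end{prop}

\begin{proof}
Represent $A$ faithfully and nondegenerately on $L$, and regard $j_A$ and $j_G$ as representations on $K=L\otimes H$. Let $w_G\in M(C_0(G)\otimes\cg)$ be the function $t\mapsto t$, and put $u=\bar{j_G\otimes\id}(w_G)$ and $U=\bar{\id\otimes\lambda}(u)$. Covariance of $(j_A,j_G)$ means that
\[
\bar{j_A\otimes\id}(\delta(a))=u(j_A(a)\otimes1)u^*.
\]
So the homomorphism $\Theta=\bar{j_A\otimes\id}:M(A\otimes\KK)\to B(K\otimes H)$ satisfies
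\[
\Theta(j_A(a))=U(j_A(a)\otimes1)U^*.
\]
The slices of $U$ form the dense subspace $j_G(A(G))$ of $j_G(C_0(G))$. By Lemma~\ref{projection}, the projection $Q$ onto $[j_A(I)K]$ commutes with $j_G(C_0(G))$. Hence $Q\otimes1$ commutes with $u$ and with $U$. Note that $j_A(aI)=0$ if and only if $j_A(a)Q=0$. For $a\in J'_X$ and $f\in B(G)$ we get
\[
j_A(f\cdot a)Q=\bigl(u(j_A(a)Q\otimes1)u^*\bigr)_f=0,
\]
which proves the first assertion.

Call $\omega$ \emph{compactly supported} if it is the vector functional given by some $h,h'\in C_c(G)$. Such functionals span a dense subspace of $B(H)_*$. We have
\begin{equation}\label{coefficient}
\bigl(j_A(a)j_G(f)\bigr)_\omega=g\cdot a,\qquad g(t)=\omega(\lambda_tM_f),
\end{equation}
and the functions $g$ arising in this way span a dense subspace of $A(G)$. For fixed compactly supported $\omega$ they all vanish off a single compact set. Choosing $v\in A(G)$ equal to $1$ on that set, we obtain
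\begin{equation}\label{local unit}
v\cdot y_\omega=y_\omega\qquad(y\in A\rtimes_\delta G).
\end{equation}
It follows that $\Theta$ is injective on $A\rtimes_\delta G$. Indeed, if $\Theta(y)=0$ then $j_A(y_\omega)=0$, and $v\cdot y_\omega$ is a slice of $j_A(y_\omega)$, so $y_\omega=0$.

Let $y\in J_{X\rtimes_\sigma G}$. Since $j_A(I)j_G(C_0(G))\subset\ker(\varphi\rtimes G)$, we have $yj_A(I)=0$. Applying $\Theta$ gives $\Theta(y)U(Q\otimes1)=0$, so $\Theta(y)(Q\otimes1)=0$. Slicing gives $j_A(y_\omega)Q=0$. Also $\varphi(y_\omega)$ is a slice of $(\varphi\rtimes G)(y)$, so it lies in $\KK(X)$. Thus $y_\omega\in J'_X$. By \eqref{local unit} and density, $y_\omega\in[A(G)\cdot J'_X]$ for all $\omega$.

Conversely, let $a\in J'_X$ and $z\in\ker(\varphi\rtimes G)$. The slices of $z$ lie in $I$, so $\Theta(z)=(Q\otimes1)\Theta(z)$. Therefore
\[
\Theta(j_A(a)z)=U(j_A(a)Q\otimes1)U^*\Theta(z)=0,
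\]
and $j_A(a)z=0$. Thus for $f\in C_0(G)$ the element $j_A(a)j_G(f)$ annihilates the ideal $\ker(\varphi\rtimes G)$. Its image under $\varphi\rtimes G$ is compact because $\varphi(a)$ is, so it belongs to $J_{X\rtimes_\sigma G}$. Now \eqref{coefficient} gives the reverse inclusion.
\end{proof}

Let $(k_X,k_A)$ be the universal covariant representation of $(X,A)$ in $\OO_X$. We say that $(\sigma,\delta)$ \emph{descends} if there is a coaction $\zeta$ of $G$ on $\OO_X$ with
\begin{equation}\label{descend}
(\zeta\circ k_X,\zeta\circ k_A)=\bigl(\bar{k_X\otimes\id}\circ\sigma,\bar{k_A\otimes\id}\circ\delta\bigr).
\end{equation}
In that case $(\bar{k_X\otimes\id},\bar{k_A\otimes\id})$ restricts to a representation of the correspondence $(X\rtimes_\sigma G,A\rtimes_\delta G)$ in $\OO_X\rtimes_\zeta G$. We say that \eqref{HN} holds \emph{canonically} if this representation integrates to an isomorphism of $\OO_{X\rtimes_\sigma G}$ onto $\OO_X\rtimes_\zeta G$. The sufficiency in part (i) below, and the idea of testing covariance on slices, are due to Kim \cite{Kim}.

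\begin{thm}\label{criterion}
Let $(\sigma,\delta)$ be a coaction of $G$ on $(X,A)$.
\begin{enumerate}
\item It descends if and only if $B(G)\cdot J_X\subset J_X$.
\item If it descends, then \eqref{HN} holds canonically if and only if
\[
A(G)\cdot J'_X\subset J_X.
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $a\in\varphi\inv(\KK(X))$ we have $k_A(a)=k_X^{(1)}(\varphi(a))$ if and only if $a\in J_X$ \cite[Proposition~3.3]{Kat04}. Let $C$ be a $C^*$-algebra, let $y\in M_C(A\otimes C)$, and suppose that $T=\bar{\varphi\otimes\id}(y)$ lies in $M_C(\KK(X)\otimes C)$. Taking slices, we find that
\begin{equation}\label{test}
\bar{k_A\otimes\id}(y)=\bar{k_X^{(1)}\otimes\id}(T)\iff y_\omega\in J_X\text{ for all }\omega\in C^*.
\end{equation}

(i) The representation on the right of \eqref{descend} induces the homomorphism $\bar{k_X^{(1)}\otimes\id}\circ\sigma^{(1)}$ on $\KK(X)$, as one sees on rank-one operators. Apply \eqref{test} with $C=\cg$ and $y=\delta(a)$ for $a\in J_X$. It shows that this representation is covariant, so that a homomorphism $\zeta$ satisfying \eqref{descend} exists, exactly when $B(G)\cdot J_X\subset J_X$. The coaction identity and the density condition for $\zeta$ follow from those for $(\sigma,\delta)$, as in Lemma~\ref{toeplitz}. Finally, the coaction identity and injectivity of $\sigma$ give $(\id\otimes1_G)\circ\sigma=\id$, and likewise for $\delta$. Hence $(\id\otimes1_G)\circ\zeta=\id$, and $\zeta$ is injective.

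(ii) The representation of $X\rtimes_\sigma G$ is injective, admits a gauge action inherited from $\OO_X$, and generates $\OO_X\rtimes_\zeta G$. By the gauge-invariant uniqueness theorem \cite[Theorem~6.4]{Kat04}, it integrates to an isomorphism if and only if it is covariant. By \eqref{test} with $C=\KK$, this means that all slices of elements of $J_{X\rtimes_\sigma G}$ lie in $J_X$. Now apply Proposition~\ref{slices}.
\end{proof}

\begin{cor}\label{sufficient}
The coaction $(\sigma,\delta)$ descends, and \eqref{HN} holds canonically, in each of the following cases:
\begin{enumerate}
\item $\delta$ is normal;
\item $[\delta(I)(1\otimes\cg)]=I\otimes\cg$, as happens if $\varphi$ is injective.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i) we have $J_X=J'_X$, which is a $B(G)$-submodule by Proposition~\ref{slices}. In case (ii), $aI=0$ implies $\delta(a)(I\otimes\cg)=0$, and hence $(B(G)\cdot a)I=0$. Similarly, $j_A(aI)=0$ implies $j_A(a)(I\otimes C^*_r(G))=0$, and hence $(A(G)\cdot a)I=0$. In both cases Theorem~\ref{criterion} applies.
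\end{proof}

Recall from \cite[Appendix~A]{EKQR} that a coaction $(D,\epsilon)$ on a $C^*$-algebra descends to a normal coaction $\epsilon^n$ on $D^n=j_D(D)$, and that the quotient map $\Lambda:D\to D^n$ induces an isomorphism of crossed products. This leads to a form of \eqref{HN} that is always valid.

\begin{cor}\label{normalization}
For every coaction $(\sigma,\delta)$ of $G$ on $(X,A)$, the correspondence $X^n=j_X(X)$ over $A^n$ carries a coaction that descends to $\OO_{X^n}$, and $\OO_{X^n}\rtimes G\cong\OO_{X\rtimes_\sigma G}$.
\end{cor}

\begin{proof}
By covariance of the regular representation, $\bar{j_X\otimes\id}(\sigma(\xi))$ is the conjugate of $j_X(\xi)\otimes1$ by $\bar{j_G\otimes\id}(w_G)$, and so depends only on $j_X(\xi)$. Thus $(\sigma,\delta)$ passes to a coaction $(\sigma^n,\delta^n)$ on $(X^n,A^n)$. The induced surjection $X\rtimes_\sigma G\to X^n\rtimes_{\sigma^n}G$ is an isomorphism of correspondences, since it is one on the coefficient algebras. Apply Corollary~\ref{sufficient}(i).
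\end{proof}

It remains to show that the conditions of Theorem~\ref{criterion} can fail. Given a coaction $(D,\epsilon)$, put $R=\ker\Lambda$, and define
\begin{equation}\label{construction}
\begin{gathered}
A=D\oplus D^n,\qquad X=D^n,\\
(d,c)\cdot\xi\cdot(d',c')=\Lambda(d)\xi c',\qquad\langle\xi,\eta\rangle=(0,\xi^*\eta).
\end{gathered}
\end{equation}
This is a nondegenerate correspondence, and $(\sigma,\delta)=(\epsilon^n,\epsilon\oplus\epsilon^n)$ is a coaction on it. The left action is by compact operators and has kernel $R\oplus D^n$. Hence $J_X=R^\perp\oplus0$, where $R^\perp$ is the annihilator of $R$ in $D$. We will also use the fact that for nonamenable $G$ there is an element
\begin{equation}\label{d}
d_0\in\cg\quad\text{with}\quad\lambda(d_0)=0\quad\text{and}\quad1_G(d_0)=1.
\end{equation}

\begin{ex}\label{no descent}
A coaction need not descend. Let $G=SL_2(\mathbb R)$, and let $D=\cg$ with its comultiplication, so that $R=\ker\lambda$. By the orthogonality relations, a normalized coefficient of an integrable discrete series representation is a nonzero projection $z\in L^1(G)$ with $zDz=\mathbb Cz$. Since $\lambda(z)\ne0$ we have $zRz=0$, so $z\in R^\perp$. Choose $f\in A(G)$ with $f(z)\ne0$. Then
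\[
1_G\bigl((f\cdot z)d_0\bigr)=1_G(f\cdot z)=f(z)\ne0,
\]
so $f\cdot z\notin R^\perp$. By Theorem~\ref{criterion}(i), the coaction on \eqref{construction} does not descend.
\end{ex}

\begin{lem}\label{essential}
If $G$ is nonamenable, there is a coaction $(D,\epsilon)$ of $G$ such that $R^\perp=0$ and $D\rtimes_\epsilon G$ is nonzero and prime.
\end{lem}

\begin{proof}
Let $B$ be the universal $C^*$-algebra for a sequence of homomorphisms $\iota_n:\cg\to B$, with no conditions on units. Let $G$ act on $B$ by $\alpha_t\circ\iota_n=\iota_n\circ\ad t$, and take $D=B\rtimes_\alpha G$ with the dual coaction. Then $D^n=B\rtimes_{\alpha,r}G$ and $D\rtimes_\epsilon G\cong B\otimes\KK$; see \cite[Appendix~A]{EKQR}. Given representations $\pi$ of $B$ and $\theta$ of $\cg$ on the same space, define $\pi^\theta_n$ by
\[
\pi_n^\theta\circ\iota_n=\theta,\qquad\pi^\theta_n\circ\iota_m=\pi\circ\iota_m\quad(m\ne n).
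\]
Then $\pi^\theta_n\to\pi$ pointwise in norm.

Let $x,y\in B$ be nonzero, and let $\pi$ be faithful. Choose a rank-one projection $Q$ with $\pi(x)Q\pi(y)\ne0$, and put $\theta=1_G(\cdot)Q$. Then
\[
\pi^\theta_n\bigl(x\iota_n(d_0)y\bigr)\to\pi(x)Q\pi(y)\ne0.
\]
So $xBy\neq0$. Hence $B$ is prime, and so is $B\otimes\KK$.

Now let $\pi\times W$ be a faithful representation of $D$, and let $\theta$ be the integrated form of $W$. Each pair $(\pi^\theta_n,W)$ is covariant, and $\pi_n^\theta\times W\to\pi\times W$ pointwise. Untwisting the inner action identifies $\cg\rtimes_{\ad}G$ with $\cg\otimes_{\max}\cg$. Under this identification the regular representation has the same kernel as $\id\otimes\lambda$, and $\theta\times W$ becomes $c\otimes d\mapsto1_G(d)\theta(c)$. By \eqref{d}, the elements $(\iota_n\rtimes G)(c\otimes d_0)$ therefore lie in $R$, and $\pi_n^\theta\times W$ sends them to $\theta(c)$. Thus $\pi^\theta_n\times W$ is nondegenerate on $R$, so it vanishes on $R^\perp$. Letting $n\to\infty$ gives $R^\perp=0$.
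\end{proof}

\begin{thm}\label{amenable}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item every coaction of $G$ on a correspondence descends, and \eqref{HN} holds canonically;
\item for every coaction of $G$ on a correspondence satisfying \textup{(H1)} and \textup{(H2)}, the $C^*$-algebras $\OO_X\rtimes_\zeta G$ and $\OO_{X\rtimes_\sigma G}$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{sufficient} shows that (i) implies (ii), and (ii) trivially implies (iii). Suppose that $G$ is nonamenable, and apply \eqref{construction} to the coaction of Lemma~\ref{essential}. Then $J_X=0$, so (H1) holds. So does (H2), which by \cite[Lemma~2.8]{KQR} only requires $j_A(J_X)$ to multiply $A\rtimes_\delta G$ into $J_{X\rtimes_\sigma G}$. The representation
\[
(d,c)\mapsto d\oplus\begin{pmatrix}\Lambda(d)&0\\0&c\end{pmatrix},\qquad
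\xi\mapsto0\oplus\begin{pmatrix}0&\xi\\0&0\end{pmatrix}
\]
is injective, is vacuously covariant, and admits a gauge action. It therefore identifies $\OO_X$ with $D\oplus M_2(D^n)$, and it carries $\zeta$ to $\epsilon\oplus(\id\otimes\epsilon^n)$. Writing $C=D\rtimes_\epsilon G\cong D^n\rtimes_{\epsilon^n}G$, we get
\[
\OO_X\rtimes_\zeta G\cong C\oplus M_2(C).
\]
On the other hand, $X\rtimes_\sigma G$ is the correspondence $C$ over $C\oplus C$, with the first summand acting on the left and the second on the right. Its Katsura ideal is $C\oplus0$, and the gauge-invariant uniqueness theorem gives
\[
\OO_{X\rtimes_\sigma G}\cong M_2(C).
\]
This algebra is prime and $C\oplus M_2(C)$ is not, so (iii) fails.
\end{proof}

\begin{rem}
For the free group $\mathbb F_2$ one can simply take $D=C^*(\mathbb F_2)$, which is primitive \cite{Cho}. The two algebras are then $\KK\oplus M_2(\KK)$ and $M_2(\KK)$. The step in the proof of \cite[Theorem~4.4]{KQR} that fails in these examples is the assertion that $j_A$ is faithful. That proof is unaffected for normal coactions, and so is the application to amenable groups in \cite[Section~5]{KQR}.
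\end{rem}

\end{document}
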